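\documentclass[11pt,leqno]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\partial}
\newcommand{\Pdv}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lie}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{\Large\bf A Short Proof of Well-Posedness for the Linearized Free Boundary Problem of Incompressible Ideal Magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
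We give a short proof of the theorem of Hao and Luo on the linearized free boundary problem of incompressible ideal magnetohydrodynamics, with the same hypotheses and at every integer Sobolev order $r\ge0$. We absorb the Taylor coefficient into the Lagrangian metric and write the equation as a first-order system which, in one explicit inner product, is skew-symmetric up to bounded terms. A difference quotient along the magnetic flow and a cutoff in spherical harmonics turn this system into an ordinary differential equation with the same property. Existence, continuity in time and uniqueness then follow from a single energy inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

An incompressible, perfectly conducting fluid which fills a moving domain $\Omega_t\subset\R^n$, $n\ge2$, is described by the ideal magnetohydrodynamics (MHD) equations
\begin{equation}\label{mhd}
\begin{aligned}
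&v_t+v\cdot\nabla v+\nabla p=\mu H\cdot\nabla H,\\
&H_t+v\cdot\nabla H=H\cdot\nabla v,\qquad \dv v=\dv H=0,
\end{aligned}
\end{equation}
for the velocity $v$, the magnetic field $H$ and the total pressure $p$, with a constant $\mu>0$. The free surface $\D\Omega_t$ is carried by the fluid. If $N$ denotes its outer unit normal, the remaining boundary conditions and the Taylor sign condition are
\begin{equation}\label{bc}
p=0,\qquad H\cdot N=0,\qquad \nabla_Np\le-c_0<0\qquad\text{on }\D\Omega_t .
\end{equation}

Hao and Luo \cite{HL} linearized this problem in Lagrangian coordinates on the unit ball. They obtained a second-order equation for a divergence-free displacement $W$, with principal part
\[
\ddot W-\Lie_B^2W+\A W .
\]
Here $\Lie_B$ is the Lie derivative along the initial magnetic field, and $\A$ is Lindblad's normal operator, which is nonlocal, of first order and not elliptic. Their main result \cite[Theorem 10.1]{HL} says that, on a background of class $C^{r+2}$, the equation has a solution for which $W$, $\dot W$, $\Lie_BW$ and the normal component of $W$ on the boundary are all continuous in time with values in $H^r$. Their proof follows the scheme of Lindblad \cite{L1}. The initial data are removed by a power series in $t$. A hierarchy of corrected energies controls time, magnetic and tangential derivatives, and a second hierarchy controls the curl. The operator $\A$ is regularized in a boundary layer, and a further set of estimates restores the initial data.

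In this paper we prove the same theorem, together with uniqueness and the energy bound, by a shorter route; see Theorem \ref{thm.main}. The argument has three steps.

First, we divide the metric by a positive extension of the Taylor coefficient. Up to a bounded term, $\A W$ becomes the gradient of the harmonic extension of the normal component of $W$. No variable coefficient is left on the boundary. Second, we take $\dot W$, $\Lie_BW$ and this normal component as independent unknowns, and we put the tangential derivatives and the curl into one inner product on $H^s$. In this inner product the harmonic gradient is the adjoint of the normal trace up to a bounded term, and the flow of $B$ for time $\tau$ is an isometry up to $O(\tau)$. Third, we replace $\Lie_B$ by a central difference along that flow, and truncate the boundary terms in spherical harmonics. The result is a linear ordinary differential equation with a uniform energy bound. This bound holds up to the order $s=r+1$, so continuity in time at the order $r$ follows by density.

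Thus the equation is never differentiated in time, the initial data need no preparation, and no evolution equation for the curl is derived. No result of \cite{HL} or \cite{L1} is used. Besides elementary facts on Sobolev spaces and ordinary differential equations, we quote only the classical regularity theory for the Dirichlet problem and, to identify the space of data, for the Neumann problem.

Let us describe the earlier work and what we take from it. For the Euler equations with a free surface, the geometric energy estimates are due to Christodoulou and Lindblad \cite{CL}, the linearized theory to Lindblad \cite{L1}, and nonlinear existence with vorticity to Lindblad \cite{L2} and Coutand and Shkoller \cite{CS}. From \cite{L1} come the projection, the normal operator, the use of Lie derivatives along divergence-free tangential fields, the pointwise inequality \eqref{pointwise}, and the idea of approximating by bounded operators which keep the symmetry. For \eqref{mhd}--\eqref{bc}, a priori estimates were proved in \cite{HL14}, and ill-posedness without the sign condition in \cite{HL20}. Gu and Wang \cite{GW} constructed nonlinear solutions starting from a slab. They smooth on the boundary only, as we do, and they add an artificial viscosity along the magnetic field. Hadamard well-posedness at low regularity was obtained by Ifrim, Pineau, Tataru and Taylor \cite{IPTT} and, in the standard Sobolev spaces, by Hao and Yang \cite{HY}. These works concern the nonlinear problem, although \cite{IPTT} also contains $L^2$ bounds for an Eulerian linearization.

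It is customary to treat the normal displacement as a separate unknown, as in \cite{IPTT}, and the cancellation of the magnetic terms in a first-order formulation is familiar from \cite{HL14,HY}. Our passage from estimates in two spaces to a continuous solution follows the theory of Friedrichs \cite{F} and Kato \cite{K}. The ingredients that we have not seen used for this problem are the conformal change of the metric and the difference quotient along the magnetic flow.

The plan is as follows. Section \ref{sec.lin} states the linearized equation, and Section \ref{sec.system} reduces it to a first-order system. The inner product is studied in Section \ref{sec.inner}. We smooth out the system in Section \ref{sec.smooth}, solve it in Section \ref{sec.exist}, and state and prove the main result in Section \ref{sec.main}. Two appendices contain elementary facts on Lie derivatives and on the space of data.

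\section{The linearized equation in Lagrangian coordinates}\label{sec.lin}

\subsection{The background and the function spaces}

Let $\Omega=\{y\in\R^n:|y|<1\}$ and $\Gamma=\D\Omega$. We write $\D_a=\D/\D y^a$, use a dot for the time derivative at fixed $y$, and sum over repeated indices. The background consists of the flow map $x(t,y)$ with $x(0,y)=y$, the pressure $P(t,y)=p(t,x(t,y))$, and the time-independent vector field $B=\sqrt\mu\,H|_{t=0}=B^a\D_a$. The metric and the vorticity are
\[
g_{ab}=\D_ax\cdot\D_bx,\qquad \omega_{ab}=\D_a\dot x\cdot\D_bx-\D_b\dot x\cdot\D_ax,
\]
and $g^{ab}$ is the inverse of $g_{ab}$. We fix an integer $r\ge0$ and assume, as in \cite{HL}, that
\begin{equation}\label{hyp}
\begin{gathered}
x,P\in C^{r+2}([0,T]\times\overline\Omega),\qquad B\in C^{r+2}(\overline\Omega),\\
\det(\D x/\D y)=1,\quad \D_aB^a=0\quad\text{in }\Omega,\\
P=0,\quad \nabla_NP\le-c_0<0,\quad y\cdot B=0\quad\text{on }\Gamma .
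\end{gathered}
\end{equation}
The condition on the determinant is equivalent to $\dv v=0$. The unit conormal is $N_a=(g^{bc}y_by_c)^{-1/2}y_a$, where $y_a=y^a$, so that $y\cdot B=0$ means $B^aN_a=0$. We shall not need the background to solve \eqref{mhd}. Constants $C$ depend only on $n$, $r$, $T$, $c_0$ and the $C^{r+2}$ norms of $x,P,B$.

The letter $s$ always denotes an integer. The norms of $H^s=H^s(\Omega)$ and $H^s(\Gamma)$ are $\norm{\cdot}_s$ and $|\cdot|_s$. For $s\ge0$, let $H^s_\sigma$ be the space of vector fields $U\in H^s$ with $\dv U=\D_aU^a=0$; no boundary condition is imposed. Dilation followed by mollification shows that the fields of $H^s_\sigma$ which are smooth on $\overline\Omega$ are dense in it. The normal trace $U_\nu=y\cdot U|_\Gamma$ of $U\in H^s_\sigma$ satisfies
\begin{equation}\label{green}
|U_\nu|_{s-1/2}\le C\norm U_s,\qquad \int_\Omega U^a\D_aq\,dy=\int_\Gamma U_\nu\,q\,dS\quad(q\in H^1),
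\end{equation}
where $dS$ is the Euclidean surface measure. We set
\[
N^r=\{W\in H^r_\sigma:\ W_\nu\in H^r(\Gamma)\},\qquad \norm W_{N^r}=\norm W_r+|W_\nu|_r .
\]
This is the space $N^r(\Omega)$ of \cite{HL}; see Appendix \ref{app.N}. Finally, $H^{-1}$ stands for the dual of $H^1(\Omega)$. The Lie derivative
\[
\Lie_BU^a=B^c\D_cU^a-U^c\D_cB^a
\]
is bounded from $H^s_\sigma$ to $H^{s-1}_\sigma$ for $1\le s\le r+1$, and from $L^2$ to $H^{-1}$; see Appendix \ref{app.Lie}.

\subsection{The projection and the equation}

By a \emph{continuous family} we mean a family of bounded operators which depends continuously on $t\in[0,T]$ in the operator norm. We use the following classical result \cite[Theorems 8.3, 8.12 and 8.13]{GT}. If $M\in C^{r+1}([0,T]\times\overline\Omega)$ is a symmetric positive definite matrix and $0\le s\le r+1$, then for each $t$
\begin{equation}\label{dir}
q\mapsto\big(\D_a(M^{ab}\D_bq),\,q|_\Gamma\big)\quad\text{is an isomorphism}\quad H^{s+1}\to H^{s-1}\times H^{s+1/2}(\Gamma).
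\end{equation}
In this statement only, the first factor for $s=0$ is the dual of $H^1_0$. The norm of the inverse is controlled by the ellipticity constant and the $C^{r+1}$ norm of $M$. Since the maps \eqref{dir} form a continuous family, so do their inverses.

The $g$-orthogonal projection onto divergence-free fields is
\[
\Pdv U^a=U^a-g^{ab}\D_bq,\qquad \D_a(g^{ab}\D_bq)=\dv U,\quad q|_\Gamma=0 .
\]
By \eqref{dir} it is a continuous family $H^s\to H^s_\sigma$ for $0\le s\le r+1$, and it annihilates $g^{ab}\D_bq$ for every $q\in H^1_0$. The linearized problem of \cite{HL}, for $W^a=\delta x^i\,\D y^a/\D x^i$, is
\begin{equation}\label{lin}
\begin{gathered}
\ddot W-\Lie_B^2W+\A W+\dot{\mc G}\dot W-\mc C\dot W+\mc X\Lie_BW=F,\\
W|_{t=0}=W_0,\qquad \dot W|_{t=0}=W_1,
\end{gathered}
\end{equation}
where
\begin{align*}
\A U&=-\Pdv\big(g^{ab}\D_b(U^c\D_cP)\big),&
\dot{\mc G}U&=\Pdv\big(g^{ab}\dot g_{bc}U^c\big),\\
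\mc XU&=-2\,\Pdv\big(g^{ab}\,\D_bx\cdot\D_c(B^d\D_dx)\,U^c\big),&
\mc CU&=\Pdv\big(g^{ab}\omega_{bc}U^c\big).
\end{align*}
Each of $\dot{\mc G}$, $\mc C$, $\mc X$ is a multiplication by a $C^r$ matrix followed by $\Pdv$. Hence each is a continuous family on $H^s_\sigma$ for $0\le s\le r$, and we use nothing else about them.

\section{Turning the equation into a first-order system}\label{sec.system}

\subsection{A conformal change of the metric}

Let $\kappa$ be a Lipschitz constant of $y^c\D_cP$ with respect to $y$, uniform in $t$, and put
\[
\lambda=-y^c\D_cP+\kappa(1-|y|^2).
\]
Since $P$ vanishes on $\Gamma$, we have
\begin{equation}\label{dP}
\D_cP=-\lambda y_c,\qquad \nabla_NP=-\lambda\,(g^{ab}y_ay_b)^{1/2}\qquad\text{on }\Gamma .
\end{equation}
The sign condition gives $\lambda\ge c_1>0$ on $\Gamma$, and then $\lambda\ge c_1-\kappa(1-|y|)+\kappa(1-|y|^2)\ge c_1$ in $\overline\Omega$. Therefore
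\[
\gamma_{ab}=\lambda^{-1}g_{ab},\qquad \gamma^{ab}=\lambda g^{ab}
\]
are a metric of class $C^{r+1}([0,T]\times\overline\Omega)$ and its inverse. For a function $\phi$ on $\Gamma$, let $h$ solve
\begin{equation}\label{h}
\D_a(\gamma^{ab}\D_bh)=0,\qquad h|_\Gamma=\phi,
\end{equation}
and define the divergence-free fields
\[
\E\phi=\gamma^{ab}\D_bh,\qquad \mc R\phi=\Pdv\big(h\,g^{ab}\D_b\lambda\big).
\]

\begin{lemma}\label{lem.A}
These formulas define continuous families
\begin{gather*}
\E:H^{s+1/2}(\Gamma)\to H^s_\sigma\quad(0\le s\le r+1),\qquad \E:L^2(\Gamma)\to H^{-1},\\
\mc R:H^s(\Gamma)\to H^s_\sigma\quad(0\le s\le r),
\end{gather*}
and for $W\in H^1_\sigma$ we have
\begin{equation}\label{split}
\A W=\E W_\nu+\mc RW_\nu .
\end{equation}
\end{lemma}

\begin{proof}
The mapping properties are immediate from \eqref{dir}, except for the two on $L^2(\Gamma)$. For these, let $\phi$ be smooth and $k\in L^2$, and let $z\in H^2\cap H^1_0$ solve $\D_a(\gamma^{ab}\D_bz)=k$. For any $1$-form $\theta\in H^1$, Green's formula gives
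\begin{align*}
\int_\Omega hk\,dy&=\int_\Gamma\phi\,y_a\gamma^{ab}\D_bz\,dS,\\
\int_\Omega(\E\phi)^a\theta_a\,dy&=\int_\Gamma\phi\,y_b\gamma^{ab}\theta_a\,dS-\int_\Omega h\,\D_b(\gamma^{ab}\theta_a)\,dy .
\end{align*}
By the first identity and \eqref{dir}, the map $\phi\mapsto h$ extends to a continuous family $L^2(\Gamma)\to L^2$. This settles $\mc R$, and the second identity settles $\E$.

Now take $\phi=W_\nu$. By \eqref{dP}, the function $\lambda h+W^c\D_cP$ belongs to $H^1_0$. Hence
\[
\A W=\Pdv\big(g^{ab}\D_b(\lambda h)\big)=\Pdv\E\phi+\mc R\phi=\E\phi+\mc R\phi .\qedhere
\]
\end{proof}

In particular, $\A$ extends by continuity to an operator $N^0\to H^{-1}$, still given by \eqref{split}. For every $r\ge0$, a \emph{solution} of \eqref{lin} will mean a field $W$ with
\begin{equation}\label{class}
(W,\dot W,\Lie_BW)\in C\big([0,T],N^r\times H^r\times H^r\big)
\end{equation}
which takes the initial values and satisfies the equation in $L^1([0,T],H^{r-1})$. For $r=0$ this is the weak formulation with test fields which need not vanish on $\Gamma$.

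\subsection{The system}

Let
\[
X^s=H^s_\sigma\times H^s_\sigma\times H^s(\Gamma)\quad(s\ge0),\qquad X^{-1}=H^{-1}\times H^{-1}\times H^{-1}(\Gamma),
\]
with norms again denoted by $\norm\cdot_s$. For $s\ge0$, the embedding $X^{s+1}\subset X^s$ is dense and compact. For $u=(V,Z,\phi)$, put
\begin{align*}
Lu&=\big(\Lie_BZ-\E\phi,\ \Lie_BV,\ V_\nu\big),\\
Ku&=\big(-\dot{\mc G}V+\mc CV-\mc XZ-\mc R\phi,\ 0,\ 0\big).
\end{align*}
We have continuous families $L:X^s\to X^{s-1}$ for $0\le s\le r+1$, and $K:X^s\to X^s$ for $0\le s\le r$. Consider the system
\begin{equation}\label{sys}
\dot u=Lu+Ku+f,\qquad u(0)=u_0,
\end{equation}
for $u\in C([0,T],X^r)$, understood in $L^1([0,T],X^{r-1})$.

\begin{lemma}\label{lem.equiv}
Let $W_0\in N^r$, and suppose that
\[
u_0=(W_1,\Lie_BW_0,(W_0)_\nu)\in X^r,\qquad f=(F,0,0)\in L^1([0,T],X^r).
\]
Then $W\mapsto(\dot W,\Lie_BW,W_\nu)$ is a bijection from the solutions of \eqref{lin} onto those of \eqref{sys}.
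\end{lemma}

\begin{proof}
The operators $\Lie_B$ and $U\mapsto U_\nu$ do not depend on $t$. So by \eqref{split} a solution of \eqref{lin} gives a solution of \eqref{sys}. Conversely, if $(V,Z,\phi)$ solves \eqref{sys}, put $W=W_0+\int_0^tV\,d\tau$. Integration of $\dot Z=\Lie_BV$ and $\dot\phi=V_\nu$ gives $Z=\Lie_BW$ and $\phi=W_\nu$. Thus \eqref{class} holds, and the first component of \eqref{sys} is \eqref{lin}.
\end{proof}

\section{The energy inner product}\label{sec.inner}

Throughout this section $0\le s\le r+1$, and all estimates are uniform in $t$.

\subsection{Tangential vector fields and the curl}

Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near the origin. Let $\mc S$ be the finite family of vector fields
\[
(\D_a\psi)\D_b-(\D_b\psi)\D_a,\qquad a<b,\quad \psi\in\{\tfrac12|y|^2,\ \chi y^1,\dots,\chi y^n\}.
\]
They are divergence-free, and each is either a rotation or compactly supported in $\Omega$. At $y\ne0$ the rotations span $y^\perp$, and at $y=0$ the other fields span $\R^n$. For a word $I=(S_1,\dots,S_k)$ in $\mc S$, we write $|I|=k$, $S^I=S_1\cdots S_k$ and $\Lie^I=\Lie_{S_1}\cdots\Lie_{S_k}$. For a function $q$ and a smooth divergence-free field $V$ we have, by Appendix \ref{app.Lie},
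\begin{equation}\label{comm}
\Lie^I(\D q)=\D(S^Iq),\qquad \dv\Lie^IV=0,\qquad (\Lie^IV)_\nu=S^I(V_\nu).
\end{equation}

Set $(\curl_\gamma U)_{ab}=\gamma_{bc}\D_aU^c-\gamma_{ac}\D_bU^c$, and define
\begin{align*}
\langle U,V\rangle_s&=\sum_{|I|\le s}\int_\Omega\gamma_{ab}\,\Lie^IU^a\,\Lie^IV^b\,dy+\sum_{|\alpha|\le s-1}\int_\Omega\D^\alpha\curl_\gamma U\cdot\D^\alpha\curl_\gamma V\,dy,\\
\langle\phi,\psi\rangle_{s,\Gamma}&=\sum_{|I|\le s}\int_\Gamma S^I\phi\,S^I\psi\,dS .
\end{align*}
The sum over $\alpha$ is empty if $s=0$. Since the rotations span the tangent spaces of $\Gamma$, the second form gives an equivalent norm on $H^s(\Gamma)$. The first form contains at most $r$ derivatives of $\gamma$, so it can be written as
\begin{equation}\label{local}
\langle U,V\rangle_s=\sum_{|\alpha|,|\beta|\le s}\int_\Omega m^{\alpha\beta}_{ab}\,\D^\alpha U^a\,\D^\beta V^b\,dy,\qquad m^{\alpha\beta}_{ab}\in C^1([0,T]\times\overline\Omega).
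\end{equation}

\begin{lemma}\label{lem.norm}
For $U\in H^s_\sigma$, we have $C^{-1}\norm U_s^2\le\langle U,U\rangle_s\le C\norm U_s^2$.
\end{lemma}

\begin{proof}
Only the lower bound for $s\ge1$ needs proof. Fix $(t,y)$. Let $M$ be a trace-free matrix which is self-adjoint with respect to $\gamma$ and annihilates $S(y)$ for all $S\in\mc S$. Then $M$ is diagonalizable, of rank at most one and trace-free, so $M=0$. By compactness and homogeneity, it follows that divergence-free fields satisfy
\begin{equation}\label{pointwise}
|\D U|\le C\Big(|\curl_\gamma U|+\sum_{S\in\mc S}|S^c\D_cU|\Big)
\end{equation}
pointwise. Apply this to $\D^\alpha U$ with $|\alpha|\le s-1$. The Leibniz rule gives
\begin{equation}\label{step}
\norm U_s\le C\Big(\norm{\curl_\gamma U}_{s-1}+\norm U_{s-1}+\sum_{S\in\mc S}\norm{\Lie_SU}_{s-1}\Big).
\end{equation}
We argue by induction on $s$. The first two terms on the right are at most $C\langle U,U\rangle_s^{1/2}$, by the definition and by the induction hypothesis. The hypothesis applied to $\Lie_SU$ gives
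\[
\norm{\Lie_SU}_{s-1}\le C\langle U,U\rangle_s^{1/2}+C\norm{\curl_\gamma\Lie_SU}_{s-2},
\]
where the last term is absent if $s=1$. The difference $\curl_\gamma\Lie_SU-S^c\D_c\curl_\gamma U$ is of first order in $U$, with $C^r$ coefficients. So the last term is bounded by the first two terms on the right of \eqref{step}, and the proof is complete.
\end{proof}

\subsection{The harmonic gradient and the normal trace}

\begin{lemma}\label{lem.adj}
For $\phi\in C^\infty(\Gamma)$ and $V\in H^s_\sigma$, we have
\[
\big|\langle\E\phi,V\rangle_s-\langle\phi,V_\nu\rangle_{s,\Gamma}\big|\le C|\phi|_s\norm V_s ,
\]
where the boundary integrals are understood as pairings with distributions.
\end{lemma}

\begin{proof}
By density we may assume that $V$ is smooth. Let $h\in H^{r+2}$ solve \eqref{h} and put $U=\E\phi$, so that $\gamma_{ab}U^b=\D_ah$. For $|I|\le s$, \eqref{comm} and \eqref{green} give
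\[
\int_\Omega\Lie^I(\gamma U)_a\,\Lie^IV^a\,dy=\int_\Omega\D_a(S^Ih)\,\Lie^IV^a\,dy=\int_\Gamma S^I\phi\;S^IV_\nu\,dS .
\]
This proves the lemma if $s=0$. Let $s\ge1$. Since $\gamma\in C^s$, the Leibniz rule gives
\[
\norm{\Lie^I(\gamma U)-\gamma\Lie^IU}_0\le C\norm U_{s-1}.
\]
Since $\gamma U$ is a gradient, we also have $(\curl_\gamma U)_{ab}=(\D_b\gamma_{ac}-\D_a\gamma_{bc})U^c$, and hence
\[
\norm{\curl_\gamma U}_{s-1}\le C\norm U_{s-1}.
\]
The difference in the statement is therefore at most $C\norm U_{s-1}\norm V_s$, and $\norm U_{s-1}\le C|\phi|_s$ by Lemma \ref{lem.A}.
\end{proof}

\begin{remark}
Here the conformal change is used. Without it, the boundary integral would contain $S^I(\lambda\phi)$, and $(S^I\lambda)\phi$ would have to be paired with $S^IV_\nu\in H^{-1/2}(\Gamma)$. For $|I|=r+1$, the function $S^I\lambda$ is only known to be continuous.
\end{remark}

\subsection{The flow of the magnetic field}

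Since $B$ is divergence-free and tangent to $\Gamma$, its flow $\Phi_\tau$ is a group of volume-preserving $C^{r+2}$ diffeomorphisms of $\overline\Omega$. The pull-backs
\[
\Phi_\tau^*U=(\D\Phi_\tau)^{-1}\,U\circ\Phi_\tau
\]
form a group which preserves the condition $\dv U=0$. From $\Phi_\tau-\mathrm{id}=\int_0^\tau B\circ\Phi_{\tau'}\,d\tau'$ we get $\norm{\Phi_\tau-\mathrm{id}}_{C^{r+2}}\le C|\tau|$ for $|\tau|\le1$. Hence the chain rule gives
\begin{equation}\label{chain}
\big\|\D^\alpha\Phi_\tau^*U-(\D^\alpha U)\circ\Phi_\tau\big\|_0\le C|\tau|\,\norm U_s,\qquad |\alpha|\le s,\quad|\tau|\le1 .
\end{equation}
Composition with $\Phi_\tau$ is a strongly continuous group of isometries of $L^2$. So $\Phi_\tau^*$ is strongly continuous on $H^s_\sigma$, and uniformly bounded for $|\tau|\le1$.

\begin{lemma}\label{lem.flow}
For $U,V\in H^s_\sigma$ and $|\tau|\le1$, we have
\[
\big|\langle\Phi_\tau^*U,V\rangle_s-\langle U,\Phi_{-\tau}^*V\rangle_s\big|\le C|\tau|\,\norm U_s\norm V_s .
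\]
\end{lemma}

\begin{proof}
By \eqref{local}, \eqref{chain} and a change of variables,
\[
\langle\Phi_\tau^*U,\Phi_\tau^*V\rangle_s=\sum_{|\alpha|,|\beta|\le s}\int_\Omega(m^{\alpha\beta}_{ab}\circ\Phi_{-\tau})\,\D^\alpha U^a\,\D^\beta V^b\,dy+O\big(|\tau|\,\norm U_s\norm V_s\big).
\]
As $m^{\alpha\beta}_{ab}\in C^1$, the sum equals $\langle U,V\rangle_s$ up to an error of the same size. Now replace $V$ by $\Phi_{-\tau}^*V$.
\end{proof}

\section{The smoothed-out system and the energy estimate}\label{sec.smooth}

For $u=(V,Z,\phi)$ and $w=(V',Z',\phi')$ in $X^s$, $0\le s\le r+1$, put
\[
(u,w)_s=\langle V,V'\rangle_s+\langle Z,Z'\rangle_s+\langle\phi,\phi'\rangle_{s,\Gamma}.
\]
By Lemma \ref{lem.norm} this inner product defines the topology of $X^s$, uniformly in $t$. By \eqref{local} it is of class $C^1$ in $t$, and its time derivative is a uniformly bounded form on $X^s$.

For $0<\eps\le1$, let $J_\eps$ be the $L^2(\Gamma)$-orthogonal projection onto the spherical harmonics of degree at most $1/\eps$. Its range is a finite-dimensional space of smooth functions. It commutes with the rotations, so it is also an orthogonal projection for $\langle\cdot,\cdot\rangle_{s,\Gamma}$, and it tends strongly to the identity on $H^s(\Gamma)$. Define
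\[
\Lie_B^\eps=\frac{\Phi_\eps^*-\Phi_{-\eps}^*}{2\eps},\qquad
L_\eps u=\big(\Lie_B^\eps Z-\E J_\eps\phi,\ \Lie_B^\eps V,\ J_\eps V_\nu\big).
\]
For fixed $\eps$, the operators $L_\eps$ form a continuous family on $X^s$ for $0\le s\le r+1$.

\begin{proposition}\label{prop.skew}
With constants independent of $\eps$, the following hold.

{\rm(i)} For $0\le s\le r+1$ and $u,w\in X^s$,
\begin{equation}\label{skew}
\big|(L_\eps u,w)_s+(u,L_\eps w)_s\big|\le C\norm u_s\norm w_s .
\end{equation}

{\rm(ii)} For $0\le s\le r$ and $u\in X^{s+1}$, we have $\norm{L_\eps u}_s\le C\norm u_{s+1}$, and $L_\eps u\to Lu$ in $X^s$ as $\eps\to0$. Consequently \eqref{skew} holds with $L$ in place of $L_\eps$ when $u,w\in X^{s+1}$.
\end{proposition}

\begin{proof}
By the symmetry of $J_\eps$,
\[
(L_\eps u,u)_s=\big[\langle\Lie_B^\eps Z,V\rangle_s+\langle Z,\Lie_B^\eps V\rangle_s\big]-\big[\langle\E J_\eps\phi,V\rangle_s-\langle J_\eps\phi,V_\nu\rangle_{s,\Gamma}\big].
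\]
The first bracket is $O(\norm u_s^2)$ by Lemma \ref{lem.flow} with $\tau=\pm\eps$, and the second is $O(\norm u_s^2)$ by Lemma \ref{lem.adj}. Polarization gives (i).

For (ii), formula \eqref{flowder} gives $\Lie_B^\eps U=\frac1{2\eps}\int_{-\eps}^\eps\Phi_\tau^*\Lie_BU\,d\tau$. The claims for the magnetic terms follow from the boundedness and the strong continuity of $\Phi_\tau^*$. For the other two terms they follow from the properties of $J_\eps$, since $\E:H^{s+1}(\Gamma)\to H^s_\sigma$ and the normal trace $H^{s+1}_\sigma\to H^s(\Gamma)$ are bounded.
\end{proof}

Call a function on $[0,T]$ \emph{regular} if it is bounded in $X^{r+1}$ and Lipschitz in $X^r$. Let $u$ be regular, $0\le s\le r$ and $E=(u,u)_s$. Proposition \ref{prop.skew} gives, for almost every $t$,
\[
|\dot E|\le CE+CE^{1/2}\norm{\dot u-Lu}_s .
\]
The same computation applies to $L_\eps$, with $s=r+1$, if $u\in C^1([0,T],X^{r+1})$. Gronwall's inequality now yields the energy estimate.

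\begin{proposition}\label{prop.energy}
If $u$ is regular, $0\le s\le r$ and $t_0,t\in[0,T]$, then
\begin{equation}\label{energy}
\norm{u(t)}_s\le C\Big(\norm{u(t_0)}_s+\Big|\int_{t_0}^t\norm{\dot u-Lu}_s\,d\tau\Big|\Big).
\end{equation}
If $u\in C^1([0,T],X^{r+1})$, the same holds for $s=r+1$ with $L_\eps$ in place of $L$, uniformly in $\eps$.
\end{proposition}

\section{Existence and uniqueness for the first-order system}\label{sec.exist}

We begin with the principal part and with data that have one more derivative.

\begin{proposition}\label{prop.regular}
For $t_0\in[0,T]$, $u_0\in X^{r+1}$ and $f\in C([0,T],X^{r+1})$, the problem $\dot u=Lu+f$, $u(t_0)=u_0$, has a unique regular solution.
\end{proposition}

\begin{proof}
Uniqueness follows from \eqref{energy}. The linear ordinary differential equation
\begin{equation}\label{ode}
u_\eps(t)=u_0+\int_{t_0}^t(L_\eps u_\eps+f)\,d\tau
\end{equation}
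has a solution $u_\eps\in C^1([0,T],X^{r+1})$. By Propositions \ref{prop.energy} and \ref{prop.skew}(ii), $u_\eps$ is bounded in $X^{r+1}$ and $\dot u_\eps$ is bounded in $X^r$, uniformly in $t$ and $\eps$. By the Arzel\`a--Ascoli theorem, $u_\eps\to u$ in $C([0,T],X^r)$ along a sequence $\eps\to0$, and the uniform bounds show that $u$ is regular.

Fix $t$. The sequence $L_\eps(u_\eps-u)$ is bounded in $X^r$. For $w$ in the dense subspace $X^{r+1}$, Proposition \ref{prop.skew} gives
\[
\big|(L_\eps(u_\eps-u),w)_r\big|\le C\norm{u_\eps-u}_r\norm w_{r+1}\to0 .
\]
Since also $L_\eps u\to Lu$, we conclude that $L_\eps u_\eps\to Lu$ weakly in $X^r$. Dominated convergence allows us to pass to the weak limit in \eqref{ode}.
\end{proof}

\begin{proposition}\label{prop.sys}
For $u_0\in X^r$ and $f\in L^1([0,T],X^r)$, the system \eqref{sys} has a unique solution $u\in C([0,T],X^r)$, and
\begin{equation}\label{est}
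\norm{u(t)}_r\le C\Big(\norm{u_0}_r+\int_0^t\norm f_r\,d\tau\Big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Existence.} Let $\mc T(u_0,f)$ be the solution given by Proposition \ref{prop.regular} with $t_0=0$. The map $\mc T$ is linear, and $\mc T(u_0,f)$ obeys \eqref{est} by \eqref{energy}. By density, $\mc T$ extends to a bounded map
\[
\mc T:X^r\times L^1([0,T],X^r)\to C([0,T],X^r)
\]
with the same estimate. Since $L:X^r\to X^{r-1}$ is bounded, $\mc T(u_0,f)$ still solves $\dot u=Lu+f$, $u(0)=u_0$. Put $u^{(0)}=\mc T(u_0,f)$ and $u^{(k+1)}=\mc T(0,Ku^{(k)})$. As $K$ is bounded on $X^r$, induction gives
\[
\sup_{[0,t]}\norm{u^{(k)}}_r\le\frac{(Ct)^k}{k!}\,\sup_{[0,t]}\norm{u^{(0)}}_r .
\]
Hence $u=\sum_ku^{(k)}$ converges in $C([0,T],X^r)$, solves \eqref{sys} and satisfies \eqref{est}.

\emph{Uniqueness.} Let $u$ solve \eqref{sys} with $u_0=0$ and $f=0$. Then $u$ is continuous in $X^0$ and of class $C^1$ in $X^{-1}$. Given $t_1\in[0,T]$ and $w_1\in X^{r+1}$, let $w$ be the regular solution of $\dot w=Lw$, $w(t_1)=w_1$. By \eqref{energy}, $\norm{w(t)}_0\le C\norm{w_1}_0$.

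Since $w(t)\in X^1$ and $\gamma\in C^1$, the functional $(\cdot,w(t))_0$ extends continuously to $X^{-1}$. Proposition \ref{prop.skew}(ii) and the density of $X^1$ in $X^0$ then give
\[
\big|(Lu,w)_0+(u,Lw)_0\big|\le C\norm u_0\norm w_0 .
\]
The product rule applies to $(u,w)_0$, as one sees by mollifying $u$ in time. Thus $|\frac d{dt}(u,w)_0|\le C\norm u_0\norm{w_1}_0$, and
\[
\big|(u(t_1),w_1)_0\big|\le C\norm{w_1}_0\int_0^{t_1}\norm u_0\,d\tau .
\]
As $X^{r+1}$ is dense in $X^0$, we get $\norm{u(t_1)}_0\le C\int_0^{t_1}\norm u_0\,d\tau$ for every $t_1$. Therefore $u=0$.
\end{proof}

\section{The main theorem}\label{sec.main}

We can now prove \cite[Theorem 10.1]{HL}, with uniqueness and the energy bound included.

\begin{theorem}\label{thm.main}
Let $r\ge0$ be an integer, and let $x$, $P$ and $B$ satisfy \eqref{hyp}. Let $W_0$, $W_1$ and $F$ be divergence-free, with
\[
(W_0,W_1,\Lie_BW_0)\in N^r\times H^r\times H^r,\qquad F\in L^1([0,T],H^r).
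\]
Then the linearized problem \eqref{lin} has a unique solution with
\[
(W,\dot W,\Lie_BW)\in C\big([0,T],N^r\times H^r\times H^r\big).
\]
Moreover, for $0\le t\le T$,
\begin{multline*}
\norm{W(t)}_{N^r}+\norm{\dot W(t)}_r+\norm{\Lie_BW(t)}_r\\
\le C\Big(\norm{W_0}_{N^r}+\norm{W_1}_r+\norm{\Lie_BW_0}_r+\int_0^t\norm F_r\,d\tau\Big),
\end{multline*}
where $C$ depends only on $n$, $r$, $T$, $c_0$ and the $C^{r+2}$ norms of $x$, $P$ and $B$.
\end{theorem}

\begin{proof}
The field $\Lie_BW_0$ is divergence-free, so $u_0=(W_1,\Lie_BW_0,(W_0)_\nu)$ belongs to $X^r$. Existence and uniqueness follow from Proposition \ref{prop.sys} with $f=(F,0,0)$, and from Lemma \ref{lem.equiv}. The estimate is \eqref{est} together with $\norm{W(t)}_r\le\norm{W_0}_r+\int_0^t\norm{\dot W}_r\,d\tau$.
\end{proof}

\appendix

\section{Facts on Lie derivatives}\label{app.Lie}

Let $S$ be $B$ or a member of $\mc S$. On vector fields and $1$-forms,
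\[
\Lie_SU^a=S^c\D_cU^a-U^c\D_cS^a,\qquad \Lie_S\theta_a=S^c\D_c\theta_a+\theta_c\D_aS^c .
\]
The second formula gives $\Lie_S(\D q)=\D(Sq)$. If $\dv U=0$, then $\Lie_SU^a=\D_c(S^cU^a-U^cS^a)$, which is divergence-free by antisymmetry. If $S=Ay$ is a rotation, with $A$ an antisymmetric matrix, then
\[
y\cdot\Lie_SU=S(y\cdot U)-Ay\cdot U-y\cdot AU=S(y\cdot U).
\]
If $S$ has compact support in $\Omega$, both $y\cdot\Lie_SU$ and $S(y\cdot U)$ vanish on $\Gamma$. This proves \eqref{comm}. The usual description of $\Lie_B$ by the flow of $B$ reads
\begin{equation}\label{flowder}
\Phi_\tau^*U-U=\int_0^\tau\Phi_{\tau'}^*\Lie_BU\,d\tau' ,
\end{equation}
and it extends from smooth fields to $U\in H^1$ by density.

Since $\dv B=0$ and $B$ is tangent to $\Gamma$, we have
\begin{equation}\label{ibp}
\int_\Omega(\Lie_BU)^a\theta_a\,dy=-\int_\Omega U^a(\Lie_B\theta)_a\,dy,\qquad U,\theta\in H^1 .
\end{equation}
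The right side defines $\Lie_B:L^2\to H^{-1}$. If $U\in L^2$ and the distribution $\Lie_BU$ lies in $L^2$, the two meanings of $\Lie_BU$ agree. Indeed, \eqref{ibp} then holds with $\zeta_\delta\theta$ in place of $\theta$, where $\zeta_\delta=\zeta((1-|y|)/\delta)$ and $\zeta$ is smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Because $|y\cdot B|\le C(1-|y|)$, the functions $B^c\D_c\zeta_\delta$ are uniformly bounded, and they tend to zero pointwise in $\Omega$. Letting $\delta\to0$ gives \eqref{ibp} for every $\theta\in H^1$.

\section{The space \texorpdfstring{$N^r$}{Nr}}\label{app.N}

In \cite{HL}, the space $N^r(\Omega)$ is the completion of the smooth divergence-free fields in the norm
\[
\norm W_r+\sum_{|I|\le r}\Big(\int_\Omega g_{ab}\,\Lie^IW^a\,(\A\Lie^IW)^b\,dy\Big)^{1/2},
\]
with Lie derivatives along the rotations and along compactly supported divergence-free fields. By \eqref{green}, \eqref{dP} and \eqref{comm}, the integral equals $\int_\Gamma\lambda\,|S^IW_\nu|^2\,dS$. So this norm is equivalent to $\norm\cdot_{N^r}$. Our space $N^r$ is complete by \eqref{green}, and it remains to see that smooth fields are dense in it.

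Let $W\in N^r$, and take smooth divergence-free fields $U_k\to W$ in $H^r$. The functions $\psi_k=J_{1/k}W_\nu-(U_k)_\nu$ are smooth, have mean zero, and tend to zero in $H^{r-1/2}(\Gamma)$. The Neumann problem $\Delta z_k=0$, $y\cdot\D z_k|_\Gamma=\psi_k$, for the Euclidean Laplacian therefore has a smooth solution with $\norm{\D z_k}_r\le C|\psi_k|_{r-1/2}$; see \cite[Chapter 2]{LM}. The fields $U_k+\D z_k$ are smooth and divergence-free, and they tend to $W$ in $H^r$. Their normal traces $J_{1/k}W_\nu$ tend to $W_\nu$ in $H^r(\Gamma)$, as required.

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{CL} Christodoulou, D.; Lindblad, H. On the motion of the free surface of a liquid. \emph{Comm. Pure Appl. Math.} \textbf{53} (2000), no. 12, 1536--1602.

\bibitem{CS} Coutand, D.; Shkoller, S. Well-posedness of the free-surface incompressible Euler equations with or without surface tension. \emph{J. Amer. Math. Soc.} \textbf{20} (2007), no. 3, 829--930.

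\bibitem{F} Friedrichs, K. O. Symmetric hyperbolic linear differential equations. \emph{Comm. Pure Appl. Math.} \textbf{7} (1954), 345--392.

\bibitem{GT} Gilbarg, D.; Trudinger, N. S. \emph{Elliptic partial differential equations of second order.} Second edition. Springer, Berlin, 1983.

\bibitem{GW} Gu, X.; Wang, Y. On the construction of solutions to the free-surface incompressible ideal magnetohydrodynamic equations. \emph{J. Math. Pures Appl.} \textbf{128} (2019), 1--41.

\bibitem{HL14} Hao, C.; Luo, T. A priori estimates for free boundary problem of incompressible inviscid magnetohydrodynamic flows. \emph{Arch. Ration. Mech. Anal.} \textbf{212} (2014), no. 3, 805--847.

\bibitem{HL20} Hao, C.; Luo, T. Ill-posedness of free boundary problem of the incompressible ideal MHD. \emph{Comm. Math. Phys.} \textbf{376} (2020), 259--286.

\bibitem{HL} Hao, C.; Luo, T. Well-posedness for the linearized free boundary problem of incompressible ideal magnetohydrodynamics equations. \emph{J. Differential Equations} \textbf{299} (2021), 542--601. We follow the numbering of arXiv:1912.05908.

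\bibitem{HY} Hao, C.; Yang, S. Hadamard well-posedness and nonuniform dependence for the incompressible free-boundary ideal MHD equations. Preprint (2026), arXiv:2610.26268.

\bibitem{IPTT} Ifrim, M.; Pineau, B.; Tataru, D.; Taylor, M. A. Sharp well-posedness for the free boundary MHD equations. Preprint (2024), arXiv:2412.15625.

\bibitem{K} Kato, T. Linear evolution equations of ``hyperbolic'' type. \emph{J. Fac. Sci. Univ. Tokyo Sect. I} \textbf{17} (1970), 241--258.

\bibitem{L1} Lindblad, H. Well-posedness for the linearized motion of an incompressible liquid with free surface boundary. \emph{Comm. Pure Appl. Math.} \textbf{56} (2003), no. 2, 153--197.

\bibitem{L2} Lindblad, H. Well-posedness for the motion of an incompressible liquid with free surface boundary. \emph{Ann. of Math. (2)} \textbf{162} (2005), no. 1, 109--194.

\bibitem{LM} Lions, J.-L.; Magenes, E. \emph{Non-homogeneous boundary value problems and applications.} Vol. I. Springer, New York, 1972.

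\end{thebibliography}

\end{document}
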